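\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\title[Transcendence and undecidability of inducibility]{Transcendence and undecidability of the inducibility of binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inducibility of a rooted tree $D$ with $k$ leaves is the largest asymptotic proportion of $k$-element sets of leaves of a large tree that induce a copy of $D$. We prove that the maximum of any rational polynomial in subtree densities is, up to a rational affine map, the inducibility of a single binary tree, provided that this maximum is approached by trees of bounded Horton--Strahler number. We deduce that for every integer $\nu\geq 2$, some binary tree has inducibility $a\zeta(\nu)+b$ with rational $a>0$ and $b$. In particular, inducibilities can be transcendental. We also deduce that no algorithm decides whether the inducibility of a given binary tree equals a given rational number, whether it is rational, or whether it is algebraic. These results hold in $d$-ary trees for every $d$. Finally, we disprove a conjecture on the dependence of the inducibility on $d$.
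\end{abstract}

\maketitle

\section{Introduction}

Two questions can be asked about any family of extremal density problems: which numbers occur as answers, and can the answer always be found? For leaf-induced subtrees of rooted trees, a subject that comes from phylogenetics, one might expect both questions to have simple answers. The number of copies of one tree in another obeys a short recursion over the branches, and this recursion has produced exact rational values for several infinite families.

The purpose of this paper is to show that this expectation fails already for the maximum density of a single binary tree. That maximum can be transcendental, and no algorithm can test it for equality with a rational number.

\medskip
The corresponding quantity for graphs, the largest asymptotic density of a fixed induced subgraph, was introduced by Pippenger and Golumbic \cite{PG}. Many of its known values come from Razborov's flag algebras \cite{Raz}. For example, Bodn\'ar et al.\ \cite{Bod} recently obtained sharp bounds in this way for $36$ of the $78$ cases with six vertices.

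There are also limits to what any method can achieve. Hatami and Norine \cite{HN} proved that the validity of linear inequalities between graph homomorphism densities is undecidable. Related theorems are known for weighted graphs \cite{BRW} and for symmetric functions \cite{ABDR,DS}. These results depend on the freedom to combine many densities with coefficients of both signs. An inducibility problem has no such freedom, since its objective is the density of one object. For hypergraph Tur\'an densities, computability and incompleteness have recently been studied by Li and Liu \cite{LL}, and transcendental densities of finite families are known (see the references there).

\section{Inducibility of Binary Trees}

A \emph{$d$-ary tree} is a rooted tree whose internal vertices have at least $2$ and at most $d$ children. It is \emph{binary} if $d=2$. We write $|T|$ for the number of leaves of $T$. A set of leaves \emph{induces} the tree obtained by taking the smallest subtree that contains them, rooting it at their lowest common ancestor, and suppressing all vertices with one child. Let $c(D,T)$ be the number of sets of leaves of $T$ that induce a tree isomorphic to $D$. The \emph{density} and the \emph{inducibility} of $D$ are
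\[
\gamma(D,T)=\frac{c(D,T)}{\binom{|T|}{|D|}}\,,\qquad
I_d(D)=\limsup_{\substack{|T|\to\infty\\ T~\text{$d$-ary tree}}}\gamma(D,T)\,.
\]

Czabarka, Sz\'ekely and Wagner \cite{CSW} introduced this invariant for binary trees. They computed it for caterpillars and for even trees, and asked whether it is always rational. Together with Dossou-Olory, they extended it to $d$-ary trees in \cite{CDSW}. There it is proved that the maximum density in trees with $n$ leaves is $I_d(D)+\cO(n^{-1})$, with an explicit constant, so that every inducibility can be approximated to any precision. It is also proved \cite[Theorem~7]{CDSW} that $I_d(D)=I_2(D)$ for every binary tree $D$ and every $d$. We denote this common value by $I(D)$.

Dossou-Olory and Wagner determined further exact values \cite{DW2}, and gave close bounds for the one five-leaf binary tree that had resisted an exact treatment \cite{DW1}. Brosch and Puges \cite{BP} developed flag algebras for binary trees and obtained more than $300$ new bounds. These papers leave open both the arithmetic nature of $I(D)$ and the existence of a general method for determining it exactly.

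\medskip
Our main result, Theorem~\ref{thm:main}, says the following. Consider a rational polynomial in the densities $\gamma(B_1,T),\ldots,\gamma(B_l,T)$, and let $\lambda$ be its limit superior over binary trees $T$ as $|T|\to\infty$. Suppose that $\lambda$ is approached by trees that do not contain a complete binary tree of some given height. Then one can construct a binary tree $D$ and rational numbers $a>0$ and $b$ such that
\[
I(D)=a\lambda+b\,.
\]
We give two applications.
\begin{itemize}
\item For every integer $\nu\geq2$, one can have $\lambda=\zeta(\nu)$. In particular, some binary tree has inducibility $a\pi^2+b$ with rational $a>0$ and $b$ (Theorem~\ref{thm:zeta}).
\item It is undecidable whether $I(D)$ equals a given rational number, and also whether $I(D)$ is rational or algebraic (Theorem~\ref{thm:undec}).
\end{itemize}
In Section~\ref{sec:end} we also give a short counterexample to \cite[Conjecture~1]{CDSW}.

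\medskip
The difficulty lies in exactness. Attaching long caterpillars to a tree forces its extremal host trees to have roughly a prescribed shape, much as large blow-ups do for graphs \cite{HHN}. However, unintended copies then change the maximum by a small unknown amount, and any such change would ruin both applications. In Section~\ref{sec:frames} we show that, under a suitable hypothesis, a host tree always loses more than it gains by making room for such copies. In Section~\ref{sec:main} we use the automorphisms of a complete binary tree to turn the density of one tree into a prescribed linear combination of densities. Sections~\ref{sec:zeta} and~\ref{sec:undec} contain the applications.

\section{On Weighted Trees and Chains}

Until Section~\ref{sec:end}, all trees are binary. Let $F_m$ be the \emph{caterpillar} with $m$ leaves, in which every internal vertex has a leaf child. Let $K_h$ be the complete binary tree of height $h$. The \emph{rank} of a tree is the largest $h$ such that some set of its leaves induces $K_h$; this is its Horton--Strahler number. A tree whose branches have ranks $a$ and $b$ has rank $\max(a,b)$ if $a\neq b$, and rank $a+1$ if $a=b$. Thus the caterpillars are the trees of rank at most $1$. Replacing all leaves of a tree by caterpillars raises the rank by at most $1$, and by exactly $1$ if each of the caterpillars has at least two leaves.

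\medskip
A \emph{weighted tree} $T$ is a tree with a positive real weight on each leaf, and $\|T\|$ is its total weight. Each leaf stands for a very long caterpillar. The \emph{sample} $T[k]$ is the following random tree. Each of $k$ independent \emph{points}, labelled $1,\ldots,k$, picks a leaf with probability proportional to its weight, together with a uniform number in $[0,1]$. The points on each leaf are arranged into a caterpillar in the order of their numbers. This caterpillar replaces the leaf, and $T[k]$ is the tree induced by the points. Disjoint sets of labels span independent samples. For $|D|=k$, put
\[
p(D,T)=\Pr\big(T[k]\cong D\big)\,,\qquad t(D,T)=\frac{|\Aut D|}{k!}\,\|T\|^k\,p(D,T)\,.
\]
If $\|T\|=1$, then $t(D,T)$ is the probability that $T[k]$ equals one prescribed labelling of $D$. In general, $t(D,T)$ is a homogeneous polynomial of degree $k$ in the weights, with rational coefficients. If $P$ is a leaf-induced subtree of $P'$, then
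\begin{equation}\label{eq:restrict}
p(P',T)\leq\binom{|P'|}{|P|}\,p(P,T)\,.
\end{equation}
We call $T$ \emph{$K_g$-free} if $p(K_g,T)=0$. We write $W_h$ for $K_h$ with weight $2^{-h}$ on every leaf; it is $K_{h+2}$-free.

A \emph{statistic} is a function
\[
f(T)=\sum_{|P|=s}f_P\,p(P,T)
\]
with rational coefficients $f_P$. Equivalently, it is the expectation of a rational-valued function of the labelled sample $T[s]$. Hence $s$ can be increased at will, and every rational polynomial in the $p(P,T)$ is a statistic. We call $f$ \emph{$g$-tame} if its supremum over $K_g$-free weighted trees equals its supremum $\sup f$ over all weighted trees.

Giving unit weights to a tree with $n$ leaves changes each density by $\cO(1/n)$ and raises the rank of samples by at most $1$. Conversely, replacing each leaf of weight $x$ in $T$ by a caterpillar with $\lceil nx\rceil$ leaves gives trees whose densities tend to $p(\cdot,T)$ as $n\to\infty$. So the limit superior of a polynomial in the densities is the supremum of the corresponding statistic, and this statistic is $(g+1)$-tame if the limit superior is approached by trees of rank less than $g$. In particular,
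\begin{equation}\label{eq:Isup}
I(D)=\sup_T\,p(D,T)\,.
\end{equation}

\medskip
A \emph{chain} is a finite, possibly empty, sequence $P=(P_1,\ldots,P_j)$ of trees, called its \emph{members}. Its total number of leaves is $|P|$. To \emph{insert $P$ above a vertex $v$}, place a path $w_1\ldots w_j$ between $v$ and its parent, with $w_j$ the new parent of $v$, and make the root of $P_i$ the second child of $w_i$. If $v$ was the root, then $w_1$ becomes the root. A \emph{weighted chain} $X=(X_1,\ldots,X_J)$ is a sequence of weighted trees, of total weight $\|X\|$. We put
\[
t(P,X)=\sum_{i_1<\cdots<i_j}\ \prod_{a=1}^{j}t(P_a,X_{i_a})\,,\qquad
\chi_h(X)=\sum_{i=1}^{J}\|X_i\|^{2^h}p(K_h,X_i)\,,
\]
with $t(P,X)=1$ if $P$ is empty. In the sample $X[k]$, points choose members in proportion to their weights, and the samples inside the chosen members are listed in order. If $\|X\|=1$, then $t(P,X)$ is the probability that $X[|P|]$ is a prescribed labelling of $P$.

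A \emph{chain statistic} is a function $\Phi(X^1,\ldots,X^q)$ of $q$ weighted chains of weight $1$ that is the expectation of a rational-valued function of independent samples $X^1[s],\ldots,X^q[s]$. Equivalently, it is a rational linear combination of the products $\prod_i t(P^i,X^i)$ with all $|P^i|=s$. Chain statistics form a ring. The constant $1$ is a combination of all these products with positive coefficients.

In Sections~\ref{sec:frames} and~\ref{sec:main}, every constant comes from an explicit estimate, and a rational value for it can be computed from the data on which it depends.

\section{Forcing the Shape of the Host Tree}\label{sec:frames}

Fix a tree $S$, a set $E$ of its vertices that is invariant under $\Aut S$, and integers $h\geq2$ and $u\geq0$. Form $S^+$ by identifying each leaf of $S$ with the root of a copy of $K_h$, and let $n=|S^+|$. The vertices of $S$ are the vertices of $S^+$ with at least $2^h$ leaves below them. Hence every automorphism of $S^+$ restricts to one of $S$, and every automorphism of $S$ has the same number $a_0$ of extensions to $S^+$.

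A \emph{decoration} is a family $\bP=(P_v)_{v\in E}$ of chains with $u$ leaves in total. A \emph{weighted decoration} is a family $\bX=(X_v)_{v\in E}$ of weighted chains. We define $\|\bX\|$ and $\chi_h(\bX)$ by summing over $v$, and we put
\[
\tau(\bP,\bX)=\sum_{\varphi\in\Aut S}\ \prod_{v\in E}t(P_v,X_{\varphi(v)})\,.
\]
For $m\geq u+2^h+2$, let $D_\bP$ be obtained from $S^+$ by replacing every leaf by $F_m$ and inserting $P_v$ above $v$ for every $v\in E$. It has $k=nm+u$ leaves.

Let $T$ be a weighted tree with $\|T\|=1$. A \emph{frame} of $T$ is a way of obtaining $T$ from $S^+$ by inserting a weighted chain $X_v$ above every internal vertex $v$ and replacing every leaf $\ell$ by a weighted tree $T_\ell$. Given a frame, write
\[
\bX=(X_v)_{v\in E}\,,\qquad z=\sum_{v\notin E}\|X_v\|\,,\qquad x_\ell=\|T_\ell\|\,,
\]
and define
\[
\mu(\bP)=a_0\,\tau(\bP,\bX)\prod_\ell t(F_m,T_\ell)\,,\qquad
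\Delta=z+\sum_\ell x_\ell^4\,p(K_2,T_\ell)+\chi_h(\bX)\,.
\]
The quantity $\mu(\bP)$ accounts for the intended copies of $D_\bP$, and $\Delta\in[0,1]$ measures the defects of the frame. A \emph{witness} in a sample is one of the following:
\begin{itemize}
\item a point in a chain $X_v$ with $v\notin E$;
\item four points in one tree $T_\ell$ that induce $K_2$;
\item $2^h$ points in one member of a chain $X_v$ with $v\in E$ that induce $K_h$.
\end{itemize}
For a sample of $j$ points, the expected number of witnesses is at most $j^{2^h}\Delta$.

Each internal vertex of a sample is \emph{located} at a vertex of $T$, namely at the lowest common ancestor of the leaves that carry its points. If this location is a leaf of $T$, then one branch of the vertex is a single point. An internal vertex of $T$ is the location of exactly one vertex of the sample if both of its branches contain points, and of none otherwise. We will use the following observation:
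\begin{equation}\label{eq:obs}
\parbox{0.85\linewidth}{\emph{In a sample without a witness, every vertex whose two branches have rank at least $h$ is located at a vertex of $S$.}}
\end{equation}
Indeed, a vertex located in some $T_\ell$ has a branch that is a single point. A vertex located in an inserted chain, or on its path, has a branch inside one member, and this branch has rank less than $h$. A vertex located at an internal vertex of $S^+$ of height $i<h$ above the leaves has branches of rank at most $i$.

\begin{lemma}\label{lem:frame}
For every frame of $T$ we have $t(D_\bP,T)\geq\mu(\bP)$. Moreover, there are constants $C$ and $\theta<1$, depending only on $S$, $h$ and $u$, such that every weighted tree $T$ with $\|T\|=1$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $k!\,t(D_\bP,T)\leq C\theta^m$ for all decorations $\bP$;
\item[(ii)] $T$ has a frame such that $k!\,t(D_\bP,T)\leq k!\,\mu(\bP)+C\theta^m\Delta$ for all decorations $\bP$.
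\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex \emph{main} if each of its two branches has at least $m$ leaves. The main vertices of $D_\bP$ are the $n-1$ internal vertices of $S^+$. Every other internal vertex has a branch with at most $u+1$ leaves. At most $2n+u$ vertices of $D_\bP$ have two isomorphic branches, so $|\Aut D_\bP|\leq2^{2n+u}$.

Given a frame, call a sample isomorphic to $D_\bP$ \emph{aligned} if its main vertices are located at the internal vertices of $S^+$. Fix a labelling of $D_\bP$. The sample is aligned and equal to this labelled tree if and only if, for some (unique) $\varphi\in\Aut S^+$, the labels of each caterpillar $\ell$ form that caterpillar in $T_{\varphi(\ell)}$ and the labels of each $P_v$ form that chain in $X_{\varphi(v)}$. This has probability $\mu(\bP)$. Consequently,
\begin{equation}\label{eq:split}
k!\,t(D_\bP,T)=k!\,\mu(\bP)+|\Aut D_\bP|\,\Pr\big(T[k]\cong D_\bP,\text{ not aligned}\big)\,,
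\end{equation}
which proves the first assertion.

\medskip
Now let $T$ be arbitrary, and put $\delta=2^{-n-1}$. Call a vertex of $T$ \emph{heavy} if the subtree rooted at it has weight greater than $\delta$, and \emph{light} otherwise. A \emph{fork} is a vertex with two heavy children. Call $T[k]$ \emph{typical} if
\begin{enumerate}
\item[(a)] every subtree with a light root contains fewer than $m$ points, and
\item[(b)] every subtree with a heavy root contains at least $u+2$ points.
\end{enumerate}
The maximal subtrees with a light root are disjoint, so (a) fails with probability at most $2^k\delta^{m-1}=\cO(2^{-m})$. There are at most $1/\delta$ minimal subtrees with a heavy root, so (b) fails with probability at most $\delta^{-1}k^{u+1}(1-\delta)^{k-u-1}$. Both bounds are exponentially small in $m$. Thus (i) holds if no typical sample is isomorphic to any $D_\bP$.

Suppose then that some typical sample is isomorphic to some $D_\bP$. By (a), its main vertices are located at forks. By (b), every fork is the location of a vertex with at least $u+2$ points in each branch, that is, of a main vertex. Hence the forks are arranged as the internal vertices of $S^+$, and they define a frame of $T$. We show that this frame satisfies (ii).

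\medskip
Consider any decoration $\bP$ and any sample isomorphic to $D_\bP$ that is not aligned. One of its main vertices is not located at a fork, so (a) fails.

The sample also contains a witness. Suppose that it does not. In $D_\bP$, both branches of every vertex of $S$ have rank at least $h$. By \eqref{eq:obs}, the vertices of $S$ in $D_\bP$ are located at the vertices of $S$ in the frame. This correspondence is injective, hence bijective, and it preserves ancestry. The remaining main vertices are therefore located below leaves of $S$. There, no point lies in an inserted chain, and the points in each $T_\ell$ form a caterpillar. So a main vertex can only be located at an internal vertex of $S^+$, and the sample is aligned, a contradiction.

It follows that some set of at most $2^h$ points is a witness, while at least $m-2^h$ of the other points lie in one subtree with a light root. For a fixed set of labels these two events are independent. Therefore the probability in \eqref{eq:split} is at most
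\[
k^{2^h}\Delta\cdot2^k\delta^{m-2^h-1}=\cO\big(k^{2^h}2^{-m}\Delta\big)\,,
\]
which gives (ii).
\end{proof}

To use the lemma, we compare $\mu(\bP)$ with the positive rational number
\[
\Theta=a_0\Big(\frac{2}{m!}\Big)^n\frac{u^um^{nm}}{k^k}\qquad(\text{where }0^0=1)\,.
\]
Stirling's formula gives $k!\,\Theta\geq e^{-u-n}m^{-n/2}$. Hence
\begin{equation}\label{eq:small}
\frac{C\theta^m}{k!\,\Theta}\longrightarrow0\qquad\text{as }m\to\infty\,.
\end{equation}
Since a caterpillar does not contain $K_2$, we also have
\begin{equation}\label{eq:cat}
t(F_m,T_\ell)\leq\frac{2}{m!}\,x_\ell^m\big(1-p(K_2,T_\ell)\big)\,,
\end{equation}
with equality if $T_\ell$ is a single leaf.

\begin{proposition}\label{prop:rigid}
Let $u\geq1$, let $R=\sum_\bP c_\bP\,\tau(\bP,\cdot)$ be a nonzero combination with nonnegative rational coefficients, and let $\kappa>0$ be rational. One can compute $m$ such that the function $f=\sum_\bP c_\bP\,t(D_\bP,\cdot)$ on weighted trees of weight $1$ has the following properties.
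\begin{enumerate}
\item[(a)] For every $\bX$ with $\|\bX\|=1$, there is a $T$ with $f(T)\geq\Theta R(\bX)$. If $\chi_h(\bX)=0$, then $T$ can be taken $K_{h+|S|+1}$-free.
\item[(b)] If $U$ is a real number such that $R(\bX)+\kappa\chi_h(\bX)\leq U$ whenever $\|\bX\|=1$, then $f(T)\leq\Theta U$ for all $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), take the frame in which $\bX$ is scaled to weight $u/k$, all other chains are empty, and each $T_\ell$ is a single leaf of weight $m/k$. Then $f(T)\geq\sum c_\bP\,\mu(\bP)=\Theta R(\bX)$. If $\chi_h(\bX)=0$, then $\Delta=0$. By \eqref{eq:obs}, a sample then almost surely has at most $2|S|-1$ vertices whose branches both have rank at least $h$. The tree $K_{h+|S|+1}$ has more such vertices.

\medskip
For (b), note first that $U\geq U_0:=\kappa\,p(K_h,W_h)>0$, as one sees from a weighted decoration whose only member is $W_h$. Put $\kappa_1=\min(\kappa,U_0)/(n+2)$. By \eqref{eq:small}, we can choose $m$ so that $C\theta^m\sum c_\bP\leq\kappa_1k!\,\Theta$. In case (i) of Lemma~\ref{lem:frame}, this gives $f(T)\leq\kappa_1\Theta\leq\Theta U$.

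In case (ii), let $y=\|\bX\|\leq1$. The function $R$ is homogeneous of degree $u$, and scaling $\bX$ up to weight $1$ does not decrease $\chi_h$. So $R(\bX)\leq y^u(U-\kappa\chi_h(\bX))$, where the last factor is nonnegative. Since $y+\sum x_\ell=1-z$, the weighted inequality of arithmetic and geometric means gives
\[
y^u\prod_\ell x_\ell^m\leq(1-z)^k\,\frac{u^um^{nm}}{k^k}\,.
\]
Together with \eqref{eq:cat}, this yields
\[
\sum_\bP c_\bP\,\mu(\bP)\leq\Theta\,\big(U-\kappa\chi_h(\bX)\big)(1-z)\prod_\ell\big(1-p(K_2,T_\ell)\big)\leq\Theta\,(U-\kappa_1\Delta)\,.
\]
The last step holds because one of the $n+2$ numbers $\chi_h(\bX)$, $z$ and $p(K_2,T_\ell)$ is at least $\Delta/(n+2)$. The error term in (ii) contributes at most $\Theta\kappa_1\Delta$ to $f(T)$, so $f(T)\leq\Theta U$.
\end{proof}

The second consequence of Lemma~\ref{lem:frame} is a tree whose density controls the distance from $W_h$ linearly. The linear rate is essential below, and it comes from the symmetry of $W_h$.

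\begin{lemma}\label{lem:corner}
For every $h\geq2$, one can compute a tree $Z$ with $p(Z,W_h)>0$ and a constant $C_1$ with the following property. For every weighted tree $T$, the ratio $b(T)=p(Z,T)/p(Z,W_h)$ is at most $1$, and
\[
|p(P,T)-p(P,W_h)|\leq C_1\big(1-b(T)\big)\qquad\text{whenever }|P|\leq2^{h+2}\,.
\]
\end{lemma}

\begin{proof}
Let $S$ be a single vertex, $E=\emptyset$ and $u=0$, so that $S^+=K_h$. Let $Z=D_\bP$ for the empty decoration $\bP$, with $m$ so large that $C\theta^m\leq k!\,\Theta/8$. The obvious frame of $W_h$ shows that $t(Z,W_h)\geq\Theta$.

Let $\|T\|=1$. In case (i) of Lemma~\ref{lem:frame}, we have $t(Z,T)\leq\Theta/8$. In case (ii), put $V=\sum_\ell(x_\ell-1/n)^2\leq1$. The inequality $\log w\leq(w-1)-(w-1)^2/(2n^2)$, valid for $0<w\leq n$, gives $\prod_\ell(nx_\ell)\leq\exp(-z-V/2)$. By \eqref{eq:cat},
\[
\mu(\bP)\leq\Theta\prod_\ell(nx_\ell)^m\big(1-p(K_2,T_\ell)\big)\leq\Theta\,e^{-(\Delta+V)/2}\leq\Theta\Big(1-\frac{\Delta+V}{4}\Big)\,.
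\]
Hence $t(Z,T)\leq\Theta(1-(\Delta+V)/8)$. In particular, $t(Z,W_h)=\Theta$ and $b(T)\leq1$. Case (i) is now settled by taking $C_1\geq2$. In case (ii), we have $\Delta+V\leq8(1-b(T))$, and it remains to show that $p(P,T)-p(P,W_h)=\cO(\Delta+V)$.

Let $Q(x)$ be the polynomial $(\sum x_\ell)^{|P|}\,p(P,T_x)$, where $T_x$ is $K_h$ with leaf weights $x_\ell$. The shape of a sample from $T$ without a witness depends only on the numbers of points in the trees $T_\ell$, in the same way as for $T_x$. Thus $p(P,T)=Q(x)+\cO(\Delta)$. The polynomial $Q$ is invariant under $\Aut K_h$, which is transitive on the leaves. So all its partial derivatives agree at $(1/n,\ldots,1/n)$, where its value is $p(P,W_h)$. Since $\sum_\ell(x_\ell-1/n)=-z$, Taylor's formula gives $Q(x)=p(P,W_h)+\cO(z+V)$.
\end{proof}

\section{Inducibility vs. Polynomial Optimization}\label{sec:main}

We can now prove the main theorem. The tree $D$ will consist of many blocks with $r$ positions each. All blocks but one force $r-1$ positions of the matching block of the host to be copies of $W_s$, and leave the last position free. The exceptional block carries a list of $r$ small trees. In each intended copy of $D$, exactly one tree of this list lands in a free position, so the number of copies depends linearly on the densities in that position.

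\begin{theorem}\label{thm:main}
Let $g\geq2$, and let $f$ be a $g$-tame statistic. From $f$ and $g$ one can compute a binary tree $D$ and rational numbers $a>0$ and $b$ such that
\[
I(D)=a\cdot\sup f+b\,.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1: the list.} Write
\[
f_1=f-p(K_g,\cdot)=\sum_{|P|=s}f_P\,p(P,\cdot)
\]
with $s\geq2^g$, and let $W=W_s$. Every tree $P$ with $s$ leaves has height less than $s$, so $p(P,W)>0$. This number is a dyadic rational, because the shape of a sample from $W$ is determined by the leaves on which its points fall.

Let $q$ be a common denominator of the $f_P$. Choose $\varepsilon=q2^{-j}\leq1$, with $j$ a positive integer, so small that $\varepsilon|f_P-f_1(W)|\leq1/2$ for all $P$. The numbers
\[
p(P,W)\,\big(1+\varepsilon(f_P-f_1(W))\big)
\]
are positive dyadic rationals with sum $1$. So there is a list $P_1,\ldots,P_r$, where $r\geq2$ is a power of two, in which the trees with $s$ leaves occur with exactly these frequencies. Then
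\[
G(T):=\frac1r\sum_{j=1}^r\frac{p(P_j,T)}{p(P_j,W)}=1+\varepsilon\big(f_1(T)-f_1(W)\big)\in\Big[\frac12,\frac32\Big]\,.
\]
Put $G^*=1+\varepsilon(\sup f-f_1(W))$. Since $f$ is $g$-tame, we have $\sup G=G^*$. Moreover,
\begin{equation}\label{eq:G}
G(T)\leq G^*-\varepsilon\,p(K_g,T)\leq G^*\exp\big(-\varepsilon\,p(K_g,T)/2\big)\,.
\end{equation}
Let $Z$, $C_1$ and $b(\cdot)$ be given by Lemma~\ref{lem:corner} for $W_s$. Define the vectors
\[
\alpha=(0,s,s,\ldots,s)\,,\qquad\beta=(|Z|,1,|Z|,\ldots,|Z|)\,,
\]
indexed by $0,1,\ldots,r$, and the constants
\[
L=\frac{rC_1}{\min_{|P|=s}p(P,W)}\,,\qquad L'=2\sum_{j=0}^r(\alpha_j-\beta_j)^2\,.
\]
Finally, let $N$ be a power of two with $N\geq4(L+1)$ and $\log N\geq L'+(L+1)^2+2$.

\medskip
\textbf{Step 2: the decoration.} Let $S$ be the complete binary tree with $2rN$ leaves. Call its leaves \emph{tags} and their parents \emph{slots}, and let $E$ consist of all tags and slots. The $N$ complete subtrees with $r$ slots each are the \emph{blocks}. We define a decoration $\bP$ whose nonempty chains have one member each.
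\begin{itemize}
\item In the first block, the $r$ slots receive $P_1,\ldots,P_r$.
\item In each other block, one slot receives a single leaf, and one of the two tags below this slot receives $Z$. The other $r-1$ slots also receive $Z$.
\end{itemize}
All other chains are empty. Thus $u=\sum_j(\alpha_j+(N-1)\beta_j)$. We will apply Proposition~\ref{prop:rigid} to $R=\tau(\bP,\cdot)$ with $h=s+2$.

A uniformly random automorphism of $S$ sends the first block to a uniformly random block. Given the permutation of the blocks, it acts on them by independent uniform isomorphisms. Therefore
\[
R(\bX)=\frac{|\Aut S|}{N}\sum_{i=1}^NA_i\prod_{i'\neq i}B_{i'}\,.
\]
Here $A_i$ is the average, over all isomorphisms from the first block to block $i$, of $\prod_jt((P_j),X_{v_j})$, where $v_j$ is the image of the slot that carries $P_j$. Further,
\[
B_i=\frac1{2r}\sum_{\ell}t\big((Z),X_\ell\big)\,\|X_{v(\ell)}\|\prod_{v\neq v(\ell)}t\big((Z),X_v\big)\,,
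\]
where $\ell$ runs over the tags of block $i$, the slot $v(\ell)$ is the parent of $\ell$, and $v$ runs over the other slots of this block.

\medskip
\textbf{Step 3: reduction to monomials.} Let $\|\bX\|=1$. To bound $R(\bX)+\kappa\chi_h(\bX)$ from above, we may assume by continuity that no chain of $\bX$ is empty. In block $i$, join all members of all tag chains, in any way, into one weighted tree $T_{i,0}$. Likewise, join the members of each slot chain into one weighted tree. Call the latter trees $T_{i,1},\ldots,T_{i,r}$, numbered so that
\[
\|T_{i,j}\|\prod_{1\leq j'\leq r,\ j'\neq j}t(Z,T_{i,j'})
\]
is largest for $j=1$. The value of $t(P,\cdot)$ on a joined tree is at least the sum of its values on the members. Hence
\[
B_i\leq\frac1{2r}\,t(Z,T_{i,0})\,\|T_{i,1}\|\prod_{j=2}^rt(Z,T_{i,j})\,.
\]
Put $x_{i,j}=\|T_{i,j}\|$, and write $x_i^\alpha=\prod_jx_{i,j}^{\alpha_j}$, and similarly $x_i^\beta$. Let $b_i=\prod_{j\neq1}b(T_{i,j})$. Let $a_i$ be the average of $\prod_jp(P_j,T_{v_j})/p(P_j,W)$ over the same isomorphisms as in $A_i$, where $T_v$ is the joined tree of slot $v$. We obtain
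\begin{equation}\label{eq:mono}
R(\bX)\leq\frac{c_0}{N}\sum_{i=1}^Na_i\,x_i^\alpha\prod_{i'\neq i}b_{i'}\,x_{i'}^\beta\,,\qquad
c_0=|\Aut S|\,\Big(\frac{t(Z,W)^r}{2r}\Big)^{N-1}\prod_{j=1}^rt(P_j,W)\,.
\end{equation}

Put $\delta_i=1-b_i$ and $\eta_i=p(K_g,T_{i,1})$; both lie in $[0,1]$. Consider the product that is averaged in $a_i$. By Lemma~\ref{lem:corner}, each of its $r-1$ factors belonging to $T_{i,2},\ldots,T_{i,r}$ is at most $\exp(L\delta_i/r)$. The remaining factor has average $G(T_{i,1})$. So \eqref{eq:G} gives $a_i\leq G^*\exp(L\delta_i-\varepsilon\eta_i/2)$. Using also $b_i\leq e^{-\delta_i}$, we get
\begin{equation}\label{eq:M}
R(\bX)\leq\frac{c_0G^*}{N}\sum_{i=1}^NM_i\,,\qquad
M_i=\exp\Big(L\delta_i-\frac{\varepsilon\eta_i}2-\sum_{i'\neq i}\delta_{i'}\Big)\,x_i^\alpha\prod_{i'\neq i}x_{i'}^\beta\,.
\end{equation}

\medskip
\textbf{Step 4: no block gains by specializing.} Let $\pi_i=M_i/\sum_{i'}M_{i'}\in(0,1)$, and put $e_{i,j}=\pi_i\alpha_j+(1-\pi_i)\beta_j>0$. Then
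\begin{align}
\log\Big(\frac1N\sum_iM_i\Big)&=\sum_i\pi_i\log M_i-\sum_i\pi_i\log(N\pi_i)\notag\\
&=\sum_{i,j}e_{i,j}\log x_{i,j}+\sum_i\Big(\big((L+1)\pi_i-1\big)\delta_i-\frac{\varepsilon\pi_i\eta_i}2\Big)-\sum_i\pi_i\log(N\pi_i)\,.\label{eq:gibbs}
\end{align}
We estimate the three sums in turn.

The average of $e_{i,j}$ over $i$ is $\bar e_j=(\alpha_j+(N-1)\beta_j)/N\geq1/2$, and the sum of all $e_{i,j}$ is $u$. Put $\Omega=\prod_j(\bar e_j/u)^{N\bar e_j}$, which is rational. Since $\sum x_{i,j}=1$, the inequality of means and $\log w\leq w-1$ give
\begin{align*}
\sum_{i,j}e_{i,j}\log x_{i,j}&\leq\sum_{i,j}e_{i,j}\log\frac{e_{i,j}}u=\log\Omega+\sum_{i,j}e_{i,j}\log\frac{e_{i,j}}{\bar e_j}\\
&\leq\log\Omega+\sum_{i,j}\frac{(e_{i,j}-\bar e_j)^2}{\bar e_j}\leq\log\Omega+L'\sum_i\Big(\pi_i-\frac1N\Big)^2\,.
\end{align*}
For the second sum, the condition $N\geq4(L+1)$ yields
\[
\big((L+1)\pi_i-1\big)\delta_i\leq-\frac34\delta_i+(L+1)\Big|\pi_i-\frac1N\Big|\delta_i\leq-\frac{\delta_i}2+(L+1)^2\Big(\pi_i-\frac1N\Big)^2\,.
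\]
For the third sum, Taylor's formula shows that for $0<\pi<1$,
\[
\pi\log(N\pi)-\pi+\frac1N=\Big(\pi-\frac1N\Big)^2\int_0^1\frac{(1-w)\,dw}{1/N+w(\pi-1/N)}\geq(\log N-1)\Big(\pi-\frac1N\Big)^2\,,
\]
because the integral is at least $\int_0^1(1-w)/(1/N+w)\,dw\geq\log N-1$. The terms $-\pi_i+1/N$ have sum zero. By the choice of $N$, the expression \eqref{eq:gibbs} is therefore at most
\[
\log\Omega-\sum_i\Big(\frac{\delta_i}2+\frac{\varepsilon\pi_i\eta_i}2+\Big(\pi_i-\frac1N\Big)^2\Big)\leq\log\Omega-\kappa_0\sum_i(\delta_i+\eta_i)\,,
\]
where $\kappa_0=\varepsilon/(4N^2)$. For the last inequality, distinguish the cases $\pi_i\geq1/(2N)$ and $\pi_i<1/(2N)$.

Put $U=c_0\Omega G^*\geq c_0\Omega/2$. Since $\kappa_0\sum(\delta_i+\eta_i)\leq1$, it follows from \eqref{eq:M} that
\begin{equation}\label{eq:robust}
R(\bX)\leq U-\frac{c_0\Omega\kappa_0}4\sum_i(\delta_i+\eta_i)\,.
\end{equation}

\medskip
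\textbf{Step 5: conclusion.} We have $\chi_h(\bX)\leq\sum_{i,j}p(K_h,T_{i,j})$. Recall that $h=s+2$, so $p(K_h,W)=0$. By Lemma~\ref{lem:corner}, the terms with $j\neq1$ are at most $C_1\delta_i$. By \eqref{eq:restrict}, the terms with $j=1$ are at most $\binom{2^h}{2^g}\eta_i$. So \eqref{eq:robust} implies $R(\bX)+\kappa\chi_h(\bX)\leq U$ for a rational $\kappa>0$ that can be computed without knowing $\sup f$.

Conversely, let $T$ be any weighted tree. In each block, put a copy of $T$ of weight $\bar e_1/u$ in the first slot, and a copy of $W$ of weight $\bar e_0/u$ in one tag below this slot. For $2\leq j\leq r$, put a copy of $W$ of weight $\bar e_j/u$ in the $j$-th slot. Leave all other chains empty. This gives a weighted decoration with $\|\bX\|=1$. The formulas of Step 2 give equality in \eqref{eq:mono} with $a_i=G(T)$ and $b_i=1$, so $R(\bX)=c_0\Omega\,G(T)$. Hence $\sup R=U$.

Let $m$ be given by Proposition~\ref{prop:rigid}, and let $D=D_\bP$. The two parts of that proposition show that the supremum of $t(D,\cdot)$ over weighted trees of weight $1$ is $\Theta U$. By \eqref{eq:Isup},
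\[
I(D)=\frac{|D|!}{|\Aut D|}\,\Theta\,c_0\,\Omega\,\Big(1+\varepsilon\big(\sup f-f_1(W)\big)\Big)\,.
\]
Apart from $\sup f$, all numbers in this formula are rational and have been computed from $f$ and $g$.
\end{proof}

For the applications, it is more convenient to optimize over chains.

\begin{corollary}\label{cor:chains}
Let $\Phi$ be a chain statistic whose supremum is approached by chains in which every member has at most two leaves. From $\Phi$ one can compute a binary tree $D$ and rational numbers $a>0$ and $b$ such that $I(D)=a\cdot\sup\Phi+b$.
\end{corollary}

\begin{proof}
Let $\Phi$ have $q$ arguments. For a sufficiently large integer $c$ and a suitable $s$, we can write
\[
\Phi+c-\sum_{i=1}^q\chi_3(X^i)=\sum_\bP c_\bP\prod_{i=1}^qt(P^i,X^i)\,,
\]
where $\bP=(P^1,\ldots,P^q)$ runs over the tuples of chains with $s$ leaves each, and all $c_\bP$ are positive. Let $S=F_{q+1}$, let $E$ be the set of its $q$ internal vertices, and let $h=3$ and $u=qs$. Both automorphisms of $S$ fix $E$ pointwise.

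Put $R=\frac12\sum c_\bP\,\tau(\bP,\cdot)$. If no chain of $\bX$ is empty, then $R(\bX)$ is $\prod_i\|X^i\|^s$ times the displayed expression, evaluated at the chains scaled to weight $1$. For $\|\bX\|=1$, it follows that
\[
R(\bX)+q^{-qs}\chi_3(\bX)\leq U:=q^{-qs}(\sup\Phi+c)\,,
\]
and by continuity this also holds if some chains are empty. A weighted tree with at most two leaves is $K_3$-free. So $R$ comes arbitrarily close to $U$ on weighted decorations with $\chi_3(\bX)=0$ and all $\|X^i\|=1/q$. Proposition~\ref{prop:rigid} now provides a $(q+5)$-tame statistic with supremum $\Theta U$, and Theorem~\ref{thm:main} applies to it.
\end{proof}

\section{Trees with Transcendental Inducibility}\label{sec:zeta}

We want a chain statistic that forces the weights $1/(n(n+1))$ and then evaluates a series. A penalty for deviating from these weights does not suffice, since the optimum would move slightly in response to the series. We therefore add Lagrange multipliers, store them in the shapes of the members, and also penalize violations of the equations that the multipliers have to satisfy. This is the idea behind the exact augmented Lagrangians of Di Pillo and Grippo \cite{DG}, here applied to an unbounded number of variables.

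\begin{theorem}\label{thm:zeta}
For every integer $\nu\geq2$, there are a binary tree $D$ and rational numbers $a>0$ and $b$ such that $I(D)=a\zeta(\nu)+b$. In particular, there are binary trees with transcendental inducibility.
\end{theorem}

\begin{proof}
The second assertion follows from the first, as $\zeta(2)=\pi^2/6$. By Corollary~\ref{cor:chains}, it suffices to construct a chain statistic with supremum $\zeta(\nu)$, approached by chains whose members have two leaves. In this proof, $\cO$-constants may depend on $\nu$, but not on the chain.

\medskip
\textbf{Step 1: the series.} Let $\cR=\mathbb Q[s,1/(1+s)]$, viewed as a ring of functions on $[0,1]$, and let $\phi(s)=s/(1+s)$. For $w\in s^j\cR$ with $j\geq2$, define
\[
\Sigma w(s)=\sum_{i\geq0}w\Big(\frac s{1+is}\Big)\,.
\]
Comparison with an integral shows that $\Sigma w=\cO(s^{j-1})$. For $s>0$, we have
\[
\Sigma w(s)=w(s)+\Sigma w(\phi(s))\,,\qquad(\Sigma w)'=s^{-2}\,\Sigma(s^2w')\,.
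\]
Since $s^2w'\in s^{j+1}\cR$, induction shows that the $i$-th derivative of $\Sigma w$ is $\cO(s^{j-1-i})$.

For $j\geq1$, we have $s^j-\phi(s)^j=js^{j+1}+\cO(s^{j+2})$. By removing Taylor coefficients one at a time, we find a polynomial $A\in s\,\mathbb Q[s]$ such that
\[
w(s):=s^\nu-A(s)+A(\phi(s))\in s^{13}\cR\,.
\]
Put $w_1=s^2w'$, $V=\Sigma w$, $V_1=\Sigma w_1$ and $H=s^{-6}V_1$. Then
\[
V(1)=\zeta(\nu)-A(1)\,,\quad V'=s^{-2}V_1\,,\quad V_1'=\cO(s^{12})\,,\quad H=\cO(s^7)\,,\quad H'=\cO(s^6)\,,
\]
and $V'''$ is bounded. Fix an integer $K\geq1$ such that
\begin{equation}\label{eq:K}
\Big|H\Big(\frac1n\Big)-H\Big(\frac1{n+1}\Big)\Big|\leq\frac K{(n(n+1))^4}\qquad\text{for all }n\geq1\,.
\end{equation}

\medskip
\textbf{Step 2: the variables.} For a weighted chain $X=(X_1,\ldots,X_J)$ of weight $1$, put
\[
x_n=\|X_n\|\,,\quad y_n=Kx_n^4\big(8\,p(K_2,X_n)-2\big)\,,\quad s_n=\sum_{j\geq n}x_j\,,\quad v_n=\sum_{j\geq n}y_j\,.
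\]
Thus $s_1=1$, $s_{J+1}=v_{J+1}=0$, $y_n=\cO(x_n^4)$ and $v_n=\cO(s_n^4)$. When $n$ is fixed, we drop it from the notation, write $s_+$ and $v_+$ for $s_{n+1}$ and $v_{n+1}$, and write $\phi$ for $\phi(s)$. Define
\begin{align*}
e&=x-ss_+=(1+s)(\phi-s_+)\,,&g&=(1+s)s^{-2}w(s)\,,\\
\rho&=(1+s)^6\big(v-s^{-6}w_1(s)\big)-v_+\,,&\lambda&=(1+s)^2\big(s^2v-s^{-4}w_1(s)\big)-s^{-2}g\,.
\end{align*}
These are polynomials in $x$, $v$ and $v_+$ with coefficients in $\cR$. The equation $e=0$ is the constraint that we want to impose, and $\lambda$ is its multiplier. Put
\[
\Phi_0=\sum_nx_n(g_n+\lambda_ne_n)\,,\qquad\Pi=\sum_nx_n(e_n^2+\rho_n^2)\,.
\]
We claim that
\begin{equation}\label{eq:claim}
\Phi_0=V(1)+\cO(\Pi)\,.
\end{equation}

\medskip
\textbf{Step 3: proof of the claim.} For fixed $s$, the function
\[
Q(x)=\frac{V(s)-V(s-x)}x=\int_0^1V'(s-tx)\,dt
\]
has a uniformly bounded second derivative on $[0,s]$. We expand it at $x^*=s-\phi=s^2/(1+s)$. We have $x-x^*=e/(1+s)$, $Q(x^*)=g$ and $Q'(x^*)=(V'(\phi)-g)/x^*$. Moreover, $V'(\phi)=(1+s)^2s^{-2}(V_1(s)-w_1(s))$. With $\delta=s^6v-V_1(s)$, this gives
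\begin{equation}\label{eq:taylor}
V(s)-V(s_+)=x\Big(g+\lambda e-(1+s)^2s^{-4}\delta e+\cO(e^2)\Big)\,.
\end{equation}

Next we show that
\begin{equation}\label{eq:delta}
\delta_n-\delta_{n+1}=\cO\big(x_ns_n^4(|e_n|+|\rho_n|)\big)\,,
\end{equation}
where $\delta_{J+1}=0$. There are two cases.
\begin{itemize}
\item If $x\geq s^2/4$, we use the identity
\[
\delta_n-\delta_{n+1}=\phi^6\rho+(\phi^6-s_+^6)v_++V_1(s_+)-V_1(\phi)\,,
\]
which follows from $V_1(s)=w_1(s)+V_1(\phi)$. Both $\phi$ and $s_+$ lie in $[0,s]$, and they differ by at most $|e|$. So the right side is $\cO(s^6(|e|+|\rho|))$, and $s^6\leq4xs^4$.
\item If $x<s^2/4$, then $|e|=s^2-(1+s)x\geq s^2/2$. In this case,
\[
\delta_n-\delta_{n+1}=(s^6-s_+^6)v+s_+^6y-\big(V_1(s)-V_1(s_+)\big)=\cO(xs^6)=\cO(xs^4|e|)\,.
\]
\end{itemize}
Sum \eqref{eq:delta} over all indices from $n$ to $J$. Since $s_j\leq s_n$ for $j\geq n$ and $\sum x_j=1$, the Cauchy--Schwarz inequality gives $\delta_n=\cO(s_n^4\sqrt\Pi)$. Now sum \eqref{eq:taylor} over $n$. The left side telescopes to $V(1)$, and we obtain
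\[
V(1)=\Phi_0+\cO\Big(\sqrt\Pi\sum_nx_n|e_n|\Big)+\cO(\Pi)=\Phi_0+\cO(\Pi)\,,
\]
as claimed.

\medskip
\textbf{Step 4: the chain statistic.} We have $(1+s)(1-s_+)(1-e)=1-e^2$. So if we replace $1/(1+s)$ by $(1-s_+)(1-e)$ in fixed polynomial expressions for $g$, $\lambda$ and $\rho$, then these quantities change by $\cO(e^2)$. Let $\widetilde\Phi_0$ and $\widetilde\Pi$ be the resulting versions of $\Phi_0$ and $\Pi$. Then $\widetilde\Phi_0=\Phi_0+\cO(\Pi)$, and $\Pi$ and $\widetilde\Pi$ are within constant factors of each other.

Both $\widetilde\Phi_0$ and $\widetilde\Pi$ have the form $\sum_nx_n\,\psi(x_n,y_n,s_{n+1},v_{n+1})$ with a rational polynomial $\psi$. Such a sum is a chain statistic. Indeed, $x_j^4$ is the probability that four points lie in $X_j$, and $x_j^4\,p(K_2,X_j)$ is the probability that they lie there and induce $K_2$. After expanding $\psi$, each term is thus a rational multiple of the probability that further points, in disjoint groups, lie in a prescribed way in the member containing the first point or in later members. This event is determined by the labelled sample.

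By \eqref{eq:claim}, there is an integer $M$ with $|\widetilde\Phi_0-V(1)|\leq M\widetilde\Pi$ for all chains. The chain statistic $\Phi=A(1)+\widetilde\Phi_0-M\widetilde\Pi$ therefore satisfies
\[
\zeta(\nu)-2M\widetilde\Pi\leq\Phi\leq\zeta(\nu)\,.
\]
It remains to find chains with two-leaf members for which $\Pi\to0$. For $n<J$, take $x_n=1/(n(n+1))$ and $y_n=H(1/n)-H(1/(n+1))$, and take $x_J=1/J$ and $y_J=0$. By \eqref{eq:K}, this requires values of $p(K_2,X_n)$ in $[1/8,3/8]$. They are available, since a two-leaf tree with weights in the ratio $t:(1-t)$ has $p(K_2,\cdot)=6t^2(1-t)^2$.

For $n\leq J$, we then have $s_n=1/n$ and $v_n=H(1/n)-H(1/J)$. For $n<J$, it follows that $e_n=0$. It also follows that $\rho_n=\cO(H(1/J))$, because $(1+s)^6(H(s)-s^{-6}w_1(s))=H(\phi(s))$. The last term of $\Pi$ is $\cO(1/J)$. Hence $\Pi\to0$ as $J\to\infty$.
\end{proof}

\section{Deciding the Value of the Inducibility}\label{sec:undec}

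By Matiyasevich's theorem \cite{Mat}, no algorithm decides whether a given polynomial with integer coefficients has a zero in positive integers. We reduce this problem to chain statistics with the method of Hatami and Norine \cite{HN}, in the form for power sums that is used in \cite{BRW,ABDR}. The reduction is short, so we include it.

\begin{theorem}\label{thm:undec}
None of the following can be decided by an algorithm:
\begin{enumerate}
\item[(i)] given a binary tree $D$ and a rational number $b$, whether $I(D)=b$;
\item[(ii)] given a binary tree $D$, whether $I(D)$ is rational;
\item[(iii)] given a binary tree $D$, whether $I(D)$ is algebraic.
\end{enumerate}
Part \emph{(i)} remains undecidable under the promise that $I(D)\geq b$.
\end{theorem}

\begin{proof}
Consider a chain of weight $1$ whose members have weights $x_n$. The functions
\[
y=\sum_nx_n^2\,,\qquad\sigma=\sum_nx_n^3-y^2=\sum_nx_n(x_n-y)^2\in[0,1]
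\]
are chain statistics. If $N$ is the number of indices with $x_n>y/2$, then
\[
|Ny-1|\leq\sum_{x_n>y/2}|x_n-y|+\sum_{x_n\leq y/2}x_n\leq\frac{2\sqrt\sigma}y+\frac{4\sigma}{y^2}\,,
\]
where we used the Cauchy--Schwarz inequality for the first sum. Hence
\begin{equation}\label{eq:int}
|N-1/y|\leq6\sqrt\sigma/y^3\,.
\end{equation}

Let $Q$ be an integer polynomial in $q$ variables, of degree at most $e\geq1$. Let $A\geq1$ be an integer bounding the sum of the absolute values of its coefficients. For $q$ chains with parameters $y_i$ and $\sigma_i$, put $Y=y_1\cdots y_q$ and
\[
\Phi_Q=Y^{2e+6}\Big(\frac14-Q(1/y_1,\ldots,1/y_q)^2\Big)-(12Ae2^e)^2\sum_{i=1}^q\sigma_i\,.
\]
This is a polynomial in the $y_i$ and $\sigma_i$, hence a chain statistic. It depends only on the weights of the members.

If the $i$-th chain has $N_i$ members of equal weight, then $y_i=1/N_i$ and $\sigma_i=0$. Letting all $N_i$ tend to infinity, we see that $\sup\Phi_Q\geq0$. If $Q(N_1,\ldots,N_q)=0$ for some positive integers $N_i$, the same chains give $\Phi_Q>0$.

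Conversely, suppose that $\Phi_Q>0$ for some chains. Then $|Q(1/y_1,\ldots,1/y_q)|<1/2$ and $\sqrt{\sigma_i}\leq Y^{e+3}/(12Ae2^e)$. By \eqref{eq:int}, there are integers $N_i$ with
\[
|N_i-1/y_i|\leq\xi:=\frac{Y^e}{2Ae2^e}\leq\frac14\,.
\]
These integers are positive and at most $2/Y$. By the mean value theorem,
\[
|Q(N_1,\ldots,N_q)|<\frac12+Ae\Big(\frac2Y\Big)^{e-1}\xi<1\,,
\]
so $Q(N_1,\ldots,N_q)=0$.

Thus $\sup\Phi_Q$ is positive if $Q$ has a zero in positive integers, and is $0$ otherwise. Corollary~\ref{cor:chains} computes a tree $D$ and a rational number $b$ such that $I(D)\geq b$, with equality exactly when $Q$ has no such zero. This proves (i) and the last assertion.

\medskip
Let $\Psi$ be the chain statistic from the proof of Theorem~\ref{thm:zeta} for $\nu=2$, plus an integer that makes it positive. Then $\sup\Psi$ is transcendental. Evaluate $\Psi$ on an additional chain. The product $\Phi_Q\Psi$ has supremum $\sup\Phi_Q\cdot\sup\Psi$, and Corollary~\ref{cor:chains} applies to it and yields a second tree $D'$.

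If $Q$ has no zero in positive integers, then $I(D)$ and $I(D')$ are both rational. Otherwise, $\sup\Phi_Q$ and $\sup\Phi_Q\cdot\sup\Psi$ are positive numbers with a transcendental quotient, so at least one of $I(D)$ and $I(D')$ is transcendental. An algorithm for (ii) or (iii), applied to both trees, would distinguish the two cases.
\end{proof}

This limits every method of proving upper bounds, including the sum-of-squares certificates of \cite{BP} with rational entries.

\begin{corollary}
Consider any algorithm that lists only true inequalities of the form $I(D)\leq b$ with rational $b$. Then there is a binary tree with rational inducibility for which the sharp inequality is never listed.
\end{corollary}

\begin{proof}
Suppose not, and let $D$ and $b$ satisfy $I(D)\geq b$. Run the algorithm, and at the same time search for a tree $T$ with rational weights such that $p(D,T)>b$. If $I(D)=b$, then the inequality $I(D)\leq b$ is eventually listed. If $I(D)>b$, then the search succeeds by \eqref{eq:Isup}. This contradicts Theorem~\ref{thm:undec}.
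\end{proof}

\section{Concluding Comments}\label{sec:end}

All of the above holds in $d$-ary trees, because the inducibility of a binary tree does not depend on $d$. It is conjectured in \cite[Conjecture~1]{CDSW} that binary trees are the only $d$-ary trees $D$ with $I_d(D)=I_{d+1}(D)=\cdots$. (The conjecture is stated for strictly $d$-ary host trees, which give the same values by \cite[Theorem~5]{CDSW}.) This is not the case.

\begin{proposition}
Let $D$ be the ternary tree whose root has three children, each of which has two leaves as its children. Then $I_d(D)=15/121$ for every $d\geq3$.
\end{proposition}

\begin{proof}
The value $I_3(D)=15/121$ is given in \cite[Theorem~1 and Table~1]{DW2}, and $I_d(D)\geq I_3(D)$. For the upper bound, we show that any finitely many nonnegative numbers satisfy
\begin{equation}\label{eq:726}
726\sum_{i<j<l}x_i^2x_j^2x_l^2\leq\Big(\sum_ix_i\Big)^6-\sum_ix_i^6\,.
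\end{equation}
For at most three variables, this is the inequality of means applied to the $3^6-3=726$ mixed terms of $(x_1+x_2+x_3)^6$.

For four or more variables, replace the two smallest, $a$ and $b$, by $a+b$. The right side does not increase. The left side changes by $726(2ab\,e_2-a^2b^2e_1)$, where $e_1$ and $e_2$ are the first two elementary symmetric polynomials in the squares of the other variables. There are at least two such squares, and each is at least $ab$. Hence $2e_2\geq ab\,e_1$, and the left side does not decrease. So \eqref{eq:726} follows by induction.

If $T$ has branches $T_i$, then
\[
c(D,T)=\sum_ic(D,T_i)+\sum_{i<j<l}\binom{|T_i|}2\binom{|T_j|}2\binom{|T_l|}2\,.
\]
By \eqref{eq:726} and induction, $c(D,T)\leq|T|^6/(8\cdot726)$. Thus $I_d(D)\leq720/5808=15/121$.
\end{proof}

The trees produced by Theorem~\ref{thm:main} are extremely large, and our results say nothing about small trees.

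\begin{problem}
Find a binary tree of moderate size with transcendental inducibility. What is the smallest possible number of leaves?
\end{problem}

Tameness is used in the proof to keep unintended copies out of the free positions. We do not know whether it is needed.

\begin{question}
Does Theorem~\ref{thm:main} hold for every statistic?
\end{question}

\end{document}
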